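\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ol}{\overline}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\CL}{\mu_{\mathrm{CL}}}
\newcommand{\SYM}{\mu_{\mathrm{sym}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\Sur}{Sur}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dist}{dist}
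\DeclareMathOperator{\diag}{diag}

\title{A threefold way for cokernels of random $p$-adic matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime and let $M(n)$ be a random $n\times n$ matrix over $\Z_p$. We allow arbitrary dependence between the entries, provided that the randomness includes a growing number of fair coins, each acting by a rank one change. Under one delocalization hypothesis modulo $p$, whose constant is optimal, we prove that $\cok(M(n))$ is asymptotically distributed as a mixture of the cokernels of $X\pm X^T+C$, with $X$ Haar-random and $C$ fixed. These are the symmetric law, the alternating laws, the Cohen--Lenstra law, and the crossovers between them. It follows that the $\Z/p\Z$- and $(\Z/p\Z)^2$-moments alone force the Cohen--Lenstra law. As an application, we extend Wood's theorem on sandpile groups from random subgraphs of the complete graph to random subgraphs of every connected vertex-transitive graph of degree at least $C_0\log n$, and we determine exactly which deterministic perturbations of these Laplacians have Cohen--Lenstra cokernels.
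\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper, $p$ is a fixed odd prime. Cohen and Lenstra \cite{CL84} predicted that the Sylow $p$-subgroup of the class group of a random imaginary quadratic field is isomorphic to a given finite abelian $p$-group $B$ with probability
\[\CL(B)=\frac{1}{|\Aut(B)|}\prod_{i\ge1}(1-p^{-i}).\]
Friedman and Washington \cite{FW89} obtained the same distribution from the cokernels $\cok(M)=\Z_p^n/M\Z_p^n$ of large Haar-random matrices. Haar-random symmetric matrices lead instead to
\[\SYM(B)=\frac{\#\{\text{perfect symmetric pairings }B\times B\to\mathbb C^\times\}}{|B||\Aut(B)|}\prod_{i\ge1}(1-p^{1-2i}),\]
by \cite{CKLPW15}. Alternating matrices lead to a third type of limit, which models Selmer groups \cite{BKLPR15}. We say that $\cok(M(n))$ \emph{approaches} $\mu$ if $\P(\cok(M(n))\simeq B)\to\mu(B)$ for every $B$. Wood discovered that the first two limits hardly depend on the law of the entries, and Nguyen and Wood \cite{NW25} showed the same for the third.

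\begin{definition}
A random element of $\Z_p$ or $\Z/p^k\Z$ is \emph{$\varepsilon$-balanced} if no residue class mod $p$ has probability greater than $1-\varepsilon$.
\end{definition}

\begin{theorem}[Wood \cite{W19,W17}]
Fix $\varepsilon>0$. If the $n\times n$ matrix $M(n)$ has independent $\varepsilon$-balanced entries, then $\cok(M(n))$ approaches $\CL$. If $M(n)$ is the reduced Laplacian of an Erd\H{o}s--R\'enyi graph with fixed edge probability in $(0,1)$, then $\cok(M(n))$ approaches $\SYM$.
\end{theorem}

The matrices that present class groups have no reason to have independent entries, and Wood \cite[Open Problem 3.10]{W22} asked what survives under dependence. Progress has come one model at a time. The distribution $\CL$ persists for random regular digraphs \cite{M20} and for matrices with independent blocks \cite{Go24}. Rajagopal \cite{R26} proved that it persists when many entries are degenerate and there is linear dependence inside each column, and raised the problem of allowing dependence between columns. Other limits arise from symplectic similitudes \cite{G15}, orthogonal matrices \cite{LY26} and products \cite{NVP24}. The closest work to ours is by Gorokhovsky \cite{Go26}, who showed that adding a fixed matrix $C$ to a dense $\varepsilon$-balanced symmetric matrix gives $\CL$ exactly when the rank of $C-C^T$ mod $p$ tends to infinity.

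We prove a classification that does not refer to a particular model (Section \ref{sec11}), and apply it to sparse matrices with an arbitrary homogeneous geometry (Section \ref{sec12}).

\subsection{Matrices with arbitrary dependence between entries}\label{sec11}
We consider the following ensembles.

\medskip
\noindent\makebox[1cm][l]{$(\star)$}\parbox[t]{\dimexpr\linewidth-2cm}{Let $m=m(n)\to\infty$, at any rate. Let an $n\times n$ matrix $N$ over $\Z_p$, vectors $u_e,v_e\in\Z_p^n$ and units $\tau_e\in\Z_p^\times$, for $e\in[m]$, have any joint distribution. Independently of them, let the \emph{coins} $\xi_1,\dots,\xi_m$ be independent and uniform in $\{0,1\}$. Put
\[M=M(n)=N+\sum_{e=1}^m\xi_e\tau_eu_ev_e^T.\]}
\medskip

We call the ensemble \emph{symmetric} if $N=N^T$ and $u_e=v_e$ for all $e$. A coin might decide one entry of a matrix, one edge of a graph, or whether to multiply a group element by a reflection. The coins can only matter if they interact with the rest of the matrix, which is what our hypothesis asks. Bars denote reduction mod $p$.

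\begin{definition}\label{defdeloc}
An ensemble $(\star)$ is \emph{delocalized} if there is a constant $\gamma>\frac12(1-\frac1p)$ such that, for independent uniform $i,j\in[m]$, the following hold with probability tending to $1$.
\begin{enumerate}[label=(\roman*)]
\item We have $\ol u_i\ne\ol u_j$, and every nonzero $x\in\F_p^n$ with $\ol Mx\in\{0,\ol u_i-\ol u_j\}$ satisfies $\ol v_e^Tx\neq0$ for at least $\gamma m$ indices $e$.
\item The same is true with $(M^T,v,u)$ in place of $(M,u,v)$.
\end{enumerate}
\end{definition}

A nonzero linear form is nonzero on a proportion $1-1/p$ of all vectors. So we ask that solutions be slightly more than half as spread out as a typical vector. This can be checked by a union bound over single vectors mod $p$; see Lemma \ref{lemcriterion}.

Write $\cok_k(M)=\cok(M)\otimes\Z/p^k\Z$. Let $\cL_{h,k}$ be the set of all mixtures of the distributions of
\begin{equation}\label{eqmodel}
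\cok_k(X+\sigma X^T+C),
\end{equation}
where $\sigma=\pm1$, $C$ is a deterministic square matrix over $\Z_p$ of size at least $h$, and $X$ is Haar-random of the same size.

\begin{theorem}\label{thmmain}
Let $M(n)$ be delocalized. For all $h,k\ge1$, the total variation distance from the distribution of $\cok_k(M(n))$ to $\cL_{h,k}$ tends to $0$. If the ensemble is also symmetric, then $\cok(M(n))$ approaches $\SYM$.
\end{theorem}

For each $\sigma$, the law of \eqref{eqmodel} depends only on the congruence class of the form $C-\sigma C^T$. When this form vanishes we get Haar-random symmetric or alternating matrices. When its rank mod $p$ tends to infinity we get $\CL$ (Lemma \ref{lemmoments}). The laws in between include the corrections for roots of unity in \cite{G15}; see \cite{Go26}. Thus, within delocalized ensembles, every departure from $\CL$ is of symmetric or alternating type, although no symmetry was assumed. Both signs occur, and the constant $\frac12(1-\frac1p)$ cannot be lowered (Remark \ref{rmksharp}).

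The moment method of \cite{W17,W19} requires the \emph{$G$-moment} $\E\#\Sur(\cok(M(n)),G)$ for every finite abelian $p$-group $G$. For delocalized ensembles, two groups are enough.

\begin{theorem}\label{thmtwo}
Let $M(n)$ be delocalized. Then $\cok(M(n))$ approaches $\CL$ if either
\begin{enumerate}[label=(\alph*)]
\item the $G$-moment tends to $1$ for $G=\Z/p\Z$ and for $G=(\Z/p\Z)^2$, or
\item $\dim\ker\ol{M(n)}$ converges in distribution to the $p$-rank of a $\CL$-random group.
\end{enumerate}
\end{theorem}

Condition (b) is of course also necessary. All the hypotheses concern the reduction mod $p$, while the conclusion concerns the whole $p$-group. Here is a consequence in which almost all of the matrix is left unspecified.

\begin{corollary}\label{corhash}
Let $N$ be a random $n\times n$ matrix over $\Z_p$ and let $D=\diag(\zeta_1,\dots,\zeta_m,0,\dots,0)$, where $m\to\infty$ and the $\zeta_e$ are $\varepsilon$-balanced and independent of each other and of $N$.
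\begin{enumerate}[label=(\alph*)]
\item If $(\ol Nx,\ol Nx')$ is uniform for all linearly independent $x,x'\in\F_p^n$, then $\cok(N+D)$ approaches $\CL$.
\item If $N$ is symmetric and $\ol Nx$ is uniform for all $x\ne0$, then $\cok(N+D)$ approaches $\SYM$.
\end{enumerate}
\end{corollary}

Part (b) applies to Haar-random Hankel matrices. Part (a) applies to any lift of the map $x\mapsto ax+bx^p$ on $\F_{p^n}$, with $a,b$ independent and uniform. This map has corank at most one unless $a=b=0$, so $D$ cannot be omitted.

\subsection{Matrices supported on a graph}\label{sec12}
Let $\Gamma$ be a simple graph on $n$ vertices, one of which is called the root. For an edge $e=\{v,w\}$, let $b_e\in\Z_p^{n-1}$ be $\mathbf 1_v-\mathbf 1_w$ with the root coordinate removed. The reduced Laplacian with edge weights $\zeta_e$ is $L=\sum_e\zeta_eb_eb_e^T$. If the weights are $0$ and $1$ and define a connected subgraph, then $\cok(L)$ is the Sylow $p$-subgroup of the sandpile group of that subgraph.

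\begin{theorem}\label{thmgraph}
For each $\varepsilon>0$ there is $C_0=C_0(p,\varepsilon)$ with the following property. Let $\Gamma$ run through graphs on $n\to\infty$ vertices such that either
\begin{enumerate}
\item[(T)] $\Gamma$ is connected and vertex-transitive, with degree at least $C_0\log n$, or
\item[(E)] the maximum degree of $\Gamma$ is at most twice the minimum degree, and at least $C_0|S|\log n$ edges leave each set $S$ of at most $n/2$ vertices.
\end{enumerate}
Let $L$ have independent $\varepsilon$-balanced edge weights, and let $A$ be any deterministic $(n-1)\times(n-1)$ matrix over $\Z_p$.
\begin{enumerate}[label=(\alph*)]
\item If $A$ is symmetric, then $\cok(L+A)$ approaches $\SYM$.
\item In case (T), $\cok(L+A)$ approaches $\CL$ if and only if $\rank(\ol A-\ol A^T)\to\infty$.
\end{enumerate}
\end{theorem}

The limit $\SYM$ was known for sandpile groups of random subgraphs of complete graphs \cite{W17} and complete bipartite graphs \cite{S26}, for random regular graphs \cite{M20}, and for sparse symmetric matrices in which every entry is random \cite{JLY26}. Kang, Lee and Yu \cite[Section 1.2]{KLY24} proposed the study of other host graphs. Case (T) covers all connected Cayley graphs of degree at least $C_0\log n$. In particular it covers periodic band graphs in every dimension, which gives a counterpart with dependent columns to the band matrix theorems of \cite{M24,R26}. Through $A$, one may add arbitrary further edges. Part (b) carries Gorokhovsky's criterion from the dense case to $O(n\log n)$ random variables.

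The order $\log n$ is optimal. If the degrees are at most $\frac12\log_2n$ and each edge is kept with probability $1/2$, then with high probability some vertex is isolated and $\cok(L)$ is infinite. Part (a) is false for $p=2$, already for complete bipartite graphs \cite{S26}. We do not treat $p=2$ or rectangular matrices, and we obtain no rate of convergence.

\subsection{Methods and Outline}
Flipping some coins does not change the law of $M$, and the new cokernel can be read off from a bounded number of matrix coefficients of the inverse of $M$. In Section \ref{secarray} we sample these coefficients to form an exchangeable array. By the Aldous--Hoover theorem, its limit has conditionally independent pairs of entries, however dependent the entries of $M$ were. We reduce Theorem \ref{thmmain} to two propositions about this array.

Section \ref{secbilinear} gives a character sum estimate. In Section \ref{secuniform} we use it to improve ``more than half'' to exact equidistribution mod $p$, through the four-cycle test for quasirandomness \cite{CGW89}. In Section \ref{secschur} we show that a Schur complement of the array is almost invariant under adding symmetric matrices or under adding alternating matrices. Section \ref{secmoments} proves Theorem \ref{thmtwo} and Corollary \ref{corhash}.

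Section \ref{secgraph} proves Theorem \ref{thmgraph} by establishing long-range order in a spin system on $\Gamma$. There we follow the idea of comparing with complete bipartite graphs, due to Kahn \cite{Ka01} and Galvin--Tetali \cite{GT04}; see \cite{PS20,HP26} for its use in proving long-range order.

The title alludes to Dyson \cite{Dy62}. A closer analogy is the trichotomy for linear groups containing reflections \cite{BH89}, with Theorem \ref{thmtwo} playing the role of Larsen's alternative \cite{Ka04}. For independent entries, other approaches to cokernels that avoid moments appear in \cite{NW22,Sh26}.

\section{The Resampling Method}\label{secarray}

\subsection{Notation and Conventions}
Fix $k\ge1$ and put $R=\Z/p^k\Z$. We write $[s]=\{1,\dots,s\}$, and $A[I,J]$ for the submatrix of $A$ with rows $I$ and columns $J$. The \emph{corank} of a square matrix $A$ is $\dim\ker\ol A$. Distances between distributions are in total variation. We use repeatedly that passing to the Schur complement of an invertible block preserves the cokernel. Until the end of Section \ref{secschur}, $M=M(n)$ is delocalized.

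\subsection{Bounding the corank}

\begin{lemma}\label{lemtight}
The corank $c$ of $M(n)$ is tight.
\end{lemma}
\begin{proof}
Let $I=\{e:\ol u_e\notin\im\ol M\}$ and $J=\{e:\ol v_e\notin\im\ol M^T\}$. Flipping coin $e$ changes the corank by at most one. It lowers the corank if $e\in I\cap J$, and can raise it only if $e\notin I\cup J$.

Averaging Definition \ref{defdeloc}(i) over $x\in\ker\ol M$ gives $(1-1/p)|J|\ge(1-p^{-c})\gamma m$, and likewise for $I$. So there are $c_0,\beta>0$ such that, outside an event of probability $o(1)$, the inequality $c\ge c_0$ implies
\[|I\cap J|-|[m]\setminus(I\cup J)|=|I|+|J|-m\ge\beta m.\]
Let $c'$ be the corank after flipping a uniformly chosen coin. It has the same law as $c$, so for every integer $t\ge c_0$,
\[0=\E\big[(c-t)_+-(c'-t)_+\big]\ge\beta\,\P(c>t)-\P(c=t)-o(1).\]
Summing over the first $T$ such $t$ gives $\limsup_n\P(c>c_0+T)\le1/(\beta T)$.
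\end{proof}

\subsection{The limiting array}
Choose $n\times c$ matrices $U_0,V_0$ over $\Z_p$, as functions of $\ol M$, such that $\ol U_0^T$ is injective on $\ker\ol M^T$ and $\ol V_0^T$ is injective on $\ker\ol M$. In the symmetric case take $U_0=V_0$. Then $H=M+U_0V_0^T$ is invertible. Indeed, if $\ol Hx=0$, then pairing with $\ker\ol M^T$ gives $\ol V_0^Tx=0$, so $\ol Mx=0$ and $x=0$.

Let $\cB=\{-1,\dots,-c\}$. For $i\in\cB$, let $\mathsf u_i,\mathsf v_i$ be the $|i|$th columns of $U_0,V_0$, and let $t_i=-1$. Sample $e_1,e_2,\ldots$ independently and uniformly from $[m]$. For $i\ge1$ put $\mathsf u_i=u_{e_i}$, $\mathsf v_i=v_{e_i}$ and $t_i=(1-2\xi_{e_i})\tau_{e_i}$. Define
\[Q_{ij}=\mathsf v_i^TH^{-1}\mathsf u_j+t_i^{-1}\mathbf 1_{i=j}\qquad(i,j\in\cB\cup\Z_{\ge1}).\]
For a finite set $S\subset\Z_{\ge1}$, let
\[Q_S=Q[\cB\cup S,\cB\cup S]\qquad\text{and}\qquad M_S=M+\sum_{i\in S}t_i\mathsf u_i\mathsf v_i^T.\]
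With probability $1-o(1)$ the $e_i$ with $i\in S$ are distinct. In that case $M_S$ is obtained from $M$ by flipping these coins, so $M_S$ and $M$ have the same conditional law given everything but the coins. We refer to this as \emph{stationarity}.

Let $U,V$ have columns $\mathsf u_i,\mathsf v_i$ and let $T=\diag(t_i)$, for $i\in\cB\cup S$. Then $M_S=H+UTV^T$ and $Q_S=T^{-1}+V^TH^{-1}U$ are the two Schur complements in $\left(\begin{smallmatrix}H&U\\-V^T&T^{-1}\end{smallmatrix}\right)$. Hence
\begin{equation}\label{eqcok}
\cok(M_S)\simeq\cok(Q_S).
\end{equation}
Moreover, over $\F_p$ and for any vector $u$, the maps $a=TV^Tx$ and $x=H^{-1}(u-Ua)$ are inverse bijections
\begin{equation}\label{eqbij}
\{x:M_Sx=u\}\longleftrightarrow\{a:Q_Sa=V^TH^{-1}u\}.
\end{equation}

Given a nontrivial character $\chi$ of $\F_p$, let $\Phi(A;u,v)$ be the average of $\chi(v^Tx)$ over the solutions of $Ax=u$ over $\F_p$, or $0$ if there are none. For $s\ge0$ and $S=\{5,\dots,s+4\}$, define
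\begin{equation}\label{eqphi}
\varphi_s=\E\big[\chi(Q_{13}-Q_{14}-Q_{23}+Q_{24})\,\Phi(Q_S;\mathbf y,-\mathbf x)\big],
\end{equation}
where $\mathbf x_l=Q_{1l}-Q_{2l}$ and $\mathbf y_l=Q_{l3}-Q_{l4}$ for $l\in\cB\cup S$.

By Lemma \ref{lemtight} and the compactness of $\Z_p$, every subsequence has a further subsequence along which $(c,Q)$ converges in distribution. We fix such a subsequence and keep the same letters for the limit.

\begin{lemma}\label{lemarray}
The limit $(c,Q)$ can be coupled with independent uniform variables $\alpha,\alpha_1,\alpha_2,\ldots$ in $[0,1]$, called the \emph{types}, so that the following hold. Parts (c) and (d) also hold for $Q^T$.
\begin{enumerate}[label=(\alph*)]
\item Both $c$ and $Q_\emptyset$ are functions of $\alpha$, and $\ol Q_\emptyset=0$. For $i\ge1$, the triple $(Q_{ii},Q[i,\cB],Q[\cB,i])$ is a fixed function of $(\alpha,\alpha_i)$. Given the types, the pairs $(Q_{ij},Q_{ji})$ with $1\le i<j$ are independent, and for $i\neq j$ the law of $(Q_{ij},Q_{ji})$ is a fixed function of $(\alpha,\alpha_i,\alpha_j)$.
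\item For every finite $S$, the law of $\cok_k(Q_S)$ is the limit of the laws of $\cok_k(M(n))$.
\item Almost surely, each nonzero $a\in\F_p^{\cB}$ has $\ol Q[l,\cB]a\neq0$ for infinitely many $l$.
\item Almost surely on the event $\ol Q[\cB,1]=\ol Q[\cB,2]$, we have $\P(\ol Q_{31}\ne\ol Q_{32}\mid\alpha,\alpha_1,\alpha_2)\ge\gamma$.
\item The number $\varphi_s$ does not depend on $s$.
\end{enumerate}
\end{lemma}
\begin{proof}
The Aldous--Hoover theorem \cite[Theorem 7.22]{Kal05} concerns arrays $(W_{ij})_{i,j\ge1}$ in a Polish space whose law is invariant under simultaneous permutations of rows and columns. It says that such an array has the law of $(f(\alpha,\alpha_i,\alpha_j,\alpha_{\{i,j\}}))_{i,j}$ for a measurable $f$ and independent uniform variables, where $\alpha_{\{i,i\}}=\alpha_i$. Apply it to $W_{ij}=(Q_\emptyset,Q[i,\cB],Q[\cB,i],Q_{ij})$. Since $Q_\emptyset$ is a function of $(\alpha,\alpha_i)$ for each $i$, it is a function of $\alpha$. By \eqref{eqcok}, the $c\times c$ matrix $Q_\emptyset$ has corank $c$. This proves (a).

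Part (b) follows from \eqref{eqcok} and stationarity. Before the limit, \eqref{eqbij} shows that $\varphi_s=\E\,\Phi(M_S;\mathsf u_3-\mathsf u_4,\mathsf v_1-\mathsf v_2)$, so stationarity also gives (e).

For (d), work mod $p$ before the limit. If $Q[\cB,1]=Q[\cB,2]$, then \eqref{eqbij} with $S=\emptyset$ and $a=0$ shows that $x=H^{-1}(\mathsf u_1-\mathsf u_2)$ solves $Mx=\mathsf u_1-\mathsf u_2$. Also $\mathsf v_l^Tx=Q_{l1}-Q_{l2}$ for $l\ge3$. Consider the event that $Q[\cB,1]=Q[\cB,2]$ but $Q_{l1}\ne Q_{l2}$ for fewer than $(\gamma-\delta)s$ indices $3\le l\le s+2$. By Definition \ref{defdeloc} and Chebyshev's inequality, it has probability at most $1/(\delta^2s)+o(1)$. Let $n\to\infty$, then $s\to\infty$, then $\delta\to0$, and use the law of large numbers.

The same argument applies to the nonzero kernel vectors $x=H^{-1}U_0a$, for which $\mathsf v_l^Tx=Q[l,\cB]a$. This proves (c).
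\end{proof}

Theorem \ref{thmmain} rests on two statements about the limiting array.

\begin{proposition}\label{propuniform}
Almost surely, for all distinct $i,j\ge1$, the conditional law of $\ol Q_{ij}$ given the types is uniform on $\F_p$.
\end{proposition}

\begin{proposition}\label{propschur}
Let $\nu_s$ be the conditional law of $\cok_k(Q_{[s]})$ given the types. Almost surely, for every $h\ge1$,
\[\limsup_{s\to\infty}\dist(\nu_s,\cL_{h,k})\le4p^{c+1-h}.\]
In the symmetric case this remains true if we allow only $\sigma=1$ and $C=0$ in \eqref{eqmodel}.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thmmain} assuming Proposition \ref{propschur}]
It suffices to argue along the subsequence fixed above. By Lemma \ref{lemarray}(b), the limit law $\nu$ of $\cok_k(M(n))$ equals $\E\nu_s$ for every $s$. The set $\cL_{h,k}$ is convex and contains $\cL_{h',k}$ for $h'\ge h$. By Jensen's inequality and Fatou's lemma,
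\[\dist(\nu,\cL_{h,k})\le\E\min\{1,4p^{c+1-h'}\},\]
which tends to $0$ as $h'\to\infty$. In the symmetric case, $\nu$ is approximated by mixtures of cokernels of arbitrarily large Haar-random symmetric matrices. These approach $\SYM$ by \cite{CKLPW15}. Finally, if $p^{k-1}B=0$, then $\cok(M)\simeq B$ is equivalent to $\cok_k(M)\simeq B$.
\end{proof}

\section{Bounding bilinear character sums}\label{secbilinear}

The \emph{rank} of a matrix $K$ over $R$ is the number of nonzero entries in its Smith form. It equals the minimal number of generators of the row module, and of the column module. It is subadditive and does not increase on passing to a submatrix. If $\lambda\in R$ is nonzero, then $\rank(\lambda K)\ge\rank\ol K$.

By \cite[Lemma 4.2]{W17}, an $\varepsilon$-balanced $\zeta\in R$ and a nontrivial character $\psi$ of $R$ satisfy
\begin{equation}\label{eqwood}
|\E\psi(\zeta)|\le\exp(-\varepsilon/p^{2k}).
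\end{equation}
The next lemma is a standard decoupling estimate, in the spirit of \cite{CTV06}.

\begin{lemma}\label{lembilinear}
Let $\mathbf x,\mathbf y$ be random vectors over $R$ whose coordinates are all independent and $\varepsilon$-balanced, and let $\chi$ be an injective character of $R$. There is $\kappa=\kappa(p,k,\varepsilon)>0$ such that, for every matrix $K$ and all functions with $|f|,|g|\le1$,
\[\big|\E f(\mathbf x)g(\mathbf y)\chi(\mathbf x^TK\mathbf y)\big|\le e^{-\kappa\rank K}.\]
\end{lemma}
\begin{proof}
Let $\rho=\rank K$, let $\theta$ be the right side of \eqref{eqwood}, and let $\mathbf z$ be the difference of two independent copies of $\mathbf y$. By Cauchy--Schwarz, the square of the left side is at most $\E_{\mathbf z}|\E_{\mathbf x}\chi(\mathbf x^TK\mathbf z)|\le\E\theta^w$, where $w$ is the number of nonzero coordinates of $K\mathbf z$.

There are $\rho$ rows of $K$ each of which lies outside the span of the rows before it. Keep each of these independently with probability $1-\theta$, obtaining a matrix $K'$ with $j$ rows. Then $\E\theta^w\le\P(K'\mathbf z=0)$. The row module of $K'$ has at least $p^j$ elements, so $\rank K'\ge j/k$. Hence at least $j/k$ columns of $K'$ lie outside the span of the columns before them.

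Reveal $\mathbf z$ from its last coordinate to its first. At each of these columns, the equation $K'\mathbf z=0$ allows at most one value of the coordinate mod $p$. Therefore
\[\P(K'\mathbf z=0)\le\E(1-\varepsilon)^{j/k}=\big(\theta+(1-\theta)(1-\varepsilon)^{1/k}\big)^\rho.\qedhere\]
\end{proof}

\section{Proof of Proposition \ref{propuniform}}\label{secuniform}

We first show that more than half of each row and column of $\ol Q$ remains random once the types are known.

\begin{lemma}\label{lemhalf}
Almost surely there is $\varepsilon>0$, depending on the types, such that the sets
\[\{l\ge5:Q_{1l}\text{ is $\varepsilon$-balanced given the types}\},\qquad\{l\ge5:Q_{l3}\text{ is $\varepsilon$-balanced given the types}\}\]
both have density greater than $\frac12+\varepsilon$.
\end{lemma}
\begin{proof}
Fix $\alpha$, and let $w(a,b)\in\mathbb R^p$ be the law of $\ol Q_{ij}$ given $\alpha_i=a$ and $\alpha_j=b$. The value of $\ol Q[\cB,j]$ divides the types $b\in[0,1]$ into finitely many classes. By Lemma \ref{lemarray}(d),
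\[\int_0^1\langle w(a,b),w(a,b')\rangle\,da\le1-\gamma\]
for almost all $b,b'$ in the same class. Push Lebesgue measure on a class forward under $b\mapsto w(\cdot,b)$, to the separable space $L^2([0,1];\mathbb R^p)$. The inequality is a closed condition, so it holds for any two points in the support of this measure, including two equal points. Thus
\[\int_0^1\big(1-\|w(a,b)\|_2^2\big)\,da\ge\gamma\]
for almost every $b$. The integrand is at most $1-1/p$, and vanishes when $w(a,b)$ is a point mass. So the set of $a$ for which $w(a,b)$ is not a point mass has measure at least $\gamma/(1-1/p)>1/2$. The claim about $Q_{l3}$ follows by taking $b=\alpha_3$, choosing $\varepsilon$ small, and using the law of large numbers. The other claim follows by transposing.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propuniform}]
We claim that $\varphi_s\to0$. In \eqref{eqphi}, condition on the types, on $Q_S$, and on $Q_{ij}$ for $1\le i,j\le4$. All coordinates of $\mathbf x$ and $\mathbf y$ are then independent. Work mod $p$. By the rank normal form, there is an \emph{invertible} matrix $K$ with $Q_SKQ_S=Q_S$, and
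\[\Phi(Q_S;\mathbf y,-\mathbf x)=\mathbf 1_{\mathbf x\in\im Q_S^T}\,\mathbf 1_{\mathbf y\in\im Q_S}\,\chi(-\mathbf x^TK\mathbf y).\]
Let $I,J$ be the intersections of $S$ with the two sets in Lemma \ref{lemhalf}. The coordinates $\mathbf x_l$ for $l\in I$ and $\mathbf y_l$ for $l\in J$ are $\varepsilon$-balanced. For large $s$,
\[\rank K[I,J]\ge|I|+|J|-(s+c)\ge2\varepsilon s-c.\]
Condition on the other coordinates and apply Lemma \ref{lembilinear} with $k=1$. The claim follows by dominated convergence.

Lemma \ref{lemarray}(e) now gives $\varphi_0=0$. Since $\ol Q_\emptyset=0$, for $s=0$ the factor $\Phi$ in \eqref{eqphi} is the indicator that $\ol Q[1,\cB]=\ol Q[2,\cB]$ and $\ol Q[\cB,3]=\ol Q[\cB,4]$. Put $f(a,b)=\E[\chi(Q_{12})\mid\alpha,\alpha_1=a,\alpha_2=b]$. Conditional independence gives
\[0=\varphi_0=\E_\alpha\sum_{P,P'}\int_P\int_P\left|\int_{P'}f(a,b)\ol{f(a',b)}\,db\right|^2da\,da',\]
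where the bar is complex conjugation, and $P$ and $P'$ run over the classes of types defined by $\ol Q[i,\cB]$ and $\ol Q[\cB,i]$. Each summand is the squared Hilbert--Schmidt norm of $FF^*$, where $F$ is the integral operator with kernel $f|_{P\times P'}$. Hence $f=0$ almost everywhere. This holds for every nontrivial $\chi$, which proves the proposition.
\end{proof}

\section{Proof of Proposition \ref{propschur}}\label{secschur}

\subsection{Overview}
Fix types for which Proposition \ref{propuniform} and Lemma \ref{lemarray}(c) hold. All probabilities in this section are conditional on them, and all matrices are reduced to $R$. We choose a set $E$ of $2h$ indices and eliminate almost all the others from $Q_{[s]}$. The result is a matrix of bounded size which is a quadratic function of many independent bits. Lemma \ref{lembilinear} then controls its Fourier coefficients.

\subsection{Bounding kernels of submatrices}

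\begin{lemma}\label{lemkernel}
Let $S\subset\Z_{\ge1}$ be finite and let $I,J\subseteq S$. Suppose that $\ol Q[S\setminus I,\cB]$ has rank $c$. Delete the rows $I$ and the columns $J$ from $\ol Q_S$. The expected number of nonzero vectors in the kernel of the resulting matrix is at most $p^{c+1+|I|-|J|}$.
\end{lemma}
\begin{proof}
There are $p^{c+|S|-|J|}$ vectors $x$. By hypothesis, no nonzero $x$ supported on $\cB$ is in the kernel. Otherwise choose $j\in S$ with $x_j\ne0$, and condition on all pairs of entries whose indices do not include $j$. The entries $\ol Q_{ij}$ with $i\in S\setminus(I\cup\{j\})$ are independent and uniform, and each is the only undetermined entry in its row. So $x$ is in the kernel with probability at most $p^{-(|S|-|I|-1)}$.
\end{proof}

The same bound holds for $Q^T$. By Lemma \ref{lemarray}(c), the rank hypothesis holds for large $s$ whenever $S\setminus I$ contains all but a bounded number of elements of $[s]$.

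\subsection{Finding independent bits}
Two independent copies of $(Q_{il},Q_{li})$ differ by a unit in both coordinates with probability at least $1-2/p\ge1/3$. So there are $z_{il}\in R^2$ and $d_{il}\in(R^\times)^2$ such that the pair takes each of the values $z_{il}$ and $z_{il}+d_{il}$ with probability at least $q_0=p^{-4k}/3$.

Infinitely many $l$ share the same tuple $(d_{il})_{i\le2hp^{2k}}$, and some value occurs $2h$ times in that tuple. Hence there are a set $E$ of size $2h$ and an infinite set $A_0$, disjoint from it, such that $d_{il}=(d_1,d_2)$ is constant on $E\times A_0$. These sets depend only on the types.

We generate the pairs indexed by $E\times A_0$ as follows. Independently with probability $q_0$, a pair is \emph{active} and equals $z_{il}+\eta_{il}(d_1,d_2)$, where $\eta_{il}$ is uniform in $\{0,1\}$. Otherwise it is drawn from the remaining part of its law.

Fix an integer $a$, and let $S=[s]\setminus E$. With probability tending to $1$ as $s\to\infty$, there are disjoint sets $A_1,A_2\subset A_0\cap S$ of size $a$ such that all pairs in $E\times(A_1\cup A_2)$ are active. Choose them using only the record of which pairs are active, so that they are independent of $Q_S$. By Lemma \ref{lemkernel} and Markov's inequality, the following hold outside an event of probability at most $4p^{c+1-h}+o(1)$.
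\begin{enumerate}[label=(\roman*)]
\item The corank $c'$ of $Q_S$ is at most $h$.
\item Deleting the rows $A_2$ and the columns $A_1$ from $Q_S$ leaves a matrix of corank at most $h$.
\item The columns of $\ol Q_{[s]}$ with indices outside $E$ are linearly independent, and so are the rows.
\end{enumerate}

\subsection{Putting it all together}

\begin{proof}[Proof of Proposition \ref{propschur}]
Assume (i) and (ii). Choose invertible $P_1,P_2$ with $P_1Q_SP_2=D_1\oplus D_0$, where $D_1$ is invertible, $D_0$ has size $c'$, and $\ol D_0=0$. If $Q$ is symmetric, take $P_1=P_2^T$. Put $K=P_2(D_1^{-1}\oplus0)P_1$ and $S'=\cB\cup S$. Eliminating $D_1$ shows that $Q_{[s]}$ has the same cokernel as
\[Z=\begin{pmatrix}Z_0&Z_1\\Z_2&D_0\end{pmatrix},\qquad Z_0=Q[E,E]-Q[E,S']\,K\,Q[S',E].\]
Here $Z_1$ consists of the last $c'$ columns of $Q[E,S']P_2$, and $Z_2$ of the last $c'$ rows of $P_1Q[S',E]$. If (iii) holds, then $\ol Z_1$ and $\ol Z_2$ have rank $c'$.

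\textbf{Step 1: the sign.} Let $K_1=K[A_1,A_2]$ and $K_2=(K^T)[A_1,A_2]$. We claim that $\rank\ol K_1\ge a-2h$. Regard $\ker\ol K_1$ as the space of vectors $y$ supported on $A_2$ for which $\ol Ky$ vanishes on $A_1$. Its intersection with $\im\ol Q_S$ has codimension at most $h$ in it, by (i). On this intersection $\ol Q_S\ol Ky=y$, so $y\mapsto\ol Ky$ embeds the intersection in the kernel of the matrix in (ii). This proves the claim. Since $2K_1=(K_1+K_2)+(K_1-K_2)$ and $p$ is odd, there is $\sigma=\pm1$ with
\[\rank(\ol K_1+\sigma\ol K_2)\ge(a-2h)/2.\]
In the symmetric case $K_1=K_2$, and we take $\sigma=1$.

\textbf{Step 2: invariance.} Condition on everything except the bits $\eta_{il}$ with $i\in E$ and $l\in A_1\cup A_2$. Let $\mathbf x$ and $\mathbf y$ list the bits with $l\in A_1$ and $l\in A_2$, respectively. Fix an injective character $\chi$ of $R$. Every additive character of $Z$ has the form
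\[\chi\Big(\sum_{i,j\in E}\lambda_{ij}(Z_0)_{ij}+\Lambda(Z_1,Z_2,D_0)\Big)\]
with $\Lambda$ linear. Since $Z_1$ and $Z_2$ are affine in the bits, this equals $f(\mathbf x)g(\mathbf y)\chi(-d_1d_2\,\mathbf x^T\mathbb K\mathbf y)$ with $|f|=|g|=1$, where $\mathbb K$ has blocks $\mathbb K_{ij}=\lambda_{ij}K_1+\lambda_{ji}K_2$ for $i,j\in E$. Now
\[\mathbb K_{ij}+\sigma\mathbb K_{ji}=(\lambda_{ij}+\sigma\lambda_{ji})(K_1+\sigma K_2).\]
So if $\lambda+\sigma\lambda^T\neq0$, then $\rank\mathbb K\ge(a-2h)/4$. By Lemma \ref{lembilinear}, the expectation of such a character tends to $0$ as $a\to\infty$, uniformly in $s$ and in the conditioning.

Let $Z'$ be obtained from $Z$ by adding $X+\sigma X^T$ to $Z_0$, with $X$ uniform and independent. This preserves the Fourier coefficients with $\lambda+\sigma\lambda^T=0$ and replaces the others by $0$. Both matrices lie in a group of order at most $|R|^{9h^2}$. Hence the distance between their laws tends to $0$ as $a\to\infty$.

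\textbf{Step 3: removing the border.} Suppose (iii) holds. The subspaces $\ker\ol Z_1^T$ and $\ker\ol Z_2$ of $\F_p^E$ both have codimension $c'$, so they have a common complement. Choose an invertible matrix $P$ whose last $c'$ columns lift a basis of this complement. Replace $Z_0,Z_1,Z_2,X$ by $P^TZ_0P$, $P^TZ_1$, $Z_2P$, $P^TXP$. This preserves $\cok(Z')$, and $X$ is still uniform given $Z$.

The lower right $2c'\times2c'$ block of $\ol{Z'}$ now has the form $\left(\begin{smallmatrix}*&W_1\\W_2&0\end{smallmatrix}\right)$ with $W_1,W_2$ invertible, so it is invertible. Its Schur complement in $Z'$ is $X_0+\sigma X_0^T+C$. Here $X_0$ is the upper left block of $X$ of size $2h-c'\ge h$, and $C$ depends only on $Z$ and the other entries of $X$. Given $C$ and $\sigma$, the cokernel therefore has a law of the form \eqref{eqmodel}. In the symmetric case $C$ is symmetric, so it can be absorbed into $X_0+X_0^T$. Letting $s\to\infty$ and then $a\to\infty$ completes the proof.
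\end{proof}

\section{Proof of Theorem \ref{thmtwo}}\label{secmoments}

All moments of $\CL$ equal $1$, and random finitely generated $\Z_p$-modules all of whose moments tend to $1$ approach $\CL$ \cite[Section 3]{W19}. We will apply this to the models \eqref{eqmodel}, rather than to $M(n)$.

\subsection{Moments of the models}
Let $Z=X+\sigma X^T+C$ have size $h$, and let $r=\rank(\ol C-\sigma\ol C^T)$. For $\sigma=1$, the next lemma is close to the computation in \cite{Go26}.

\begin{lemma}\label{lemmoments}
For each finite abelian $p$-group $G$, the $G$-moment of $\cok(Z)$ is $1+O_G(p^{-r/2})$. Moreover, $Y=|\ker\ol Z|$ satisfies $\E Y\le p+1$ and
\[\E(Y-p-1)^2\ge p^2-p+(p-1)p^{-r}-O_p(p^{-h}).\]
\end{lemma}
\begin{proof}
Let $F=(F_1,\dots,F_h)\in G^h$ generate $G$. By Fourier inversion,
\[\P(FZ=0)=|G|^{-h}\sum_{\psi\in\widehat G^h}\E\prod_{i,j}\psi_j(F_i)^{Z_{ij}}.\]
Averaging over $X$ leaves the $\psi$ with $\psi_j(F_i)\psi_i(F_j)^\sigma=1$ for all $i,j$. For these, every linear relation among the $F_j$ also holds among the $\psi_j$. So they are exactly the tuples $\psi_j=\phi(\cdot,F_j)$, where $\phi$ is a bicharacter of $G$ with $\phi(x,y)=\phi(y,x)^{-\sigma}$. Taking $G=\F_p$ gives $\E Y\le p+1$. All but a proportion $O_G(p^{-h})$ of tuples generate $G$, so the $G$-moment is
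\begin{equation}\label{eqgauss}
\sum_\phi g(\phi)+O_G(p^{-h}),\qquad g(\phi)=\E_{F\in G^h}\prod_{i,j}\phi(F_i,F_j)^{C_{ij}}.
\end{equation}
Expanding the square shows that $|g(\phi)|^2$ is at most the probability that all coordinates of $(C-\sigma C^T)F$ lie in the radical of $\phi$. If $\phi\ne1$, the radical lies in a subgroup of index $p$, so $|g(\phi)|\le p^{-r/2}$. This proves the first claim.

Let $m_1=\E(Y-1)$ and $m_2=\E(Y-1)(Y-p)$ be the $\F_p$- and $\F_p^2$-moments. Then
\begin{equation}\label{eqvariance}
\E(Y-p-1)^2=m_2-(p+1)m_1+p^2.
\end{equation}
A form $\phi$ of rank one on $\F_p^2$ is a nonzero form on one of the $p+1$ one-dimensional quotients. So these forms cancel when we insert \eqref{eqgauss}, and \eqref{eqvariance} equals $p^2-p+\sum'g(\phi)+O_p(p^{-h})$, summed over the nondegenerate $\phi$ on $\F_p^2$.

If $\sigma=1$, there are $p-1$ such forms. Each has $g(\phi)=\E\chi(x^T(C-C^T)x')=p^{-r}$, where $x,x'\in\F_p^h$ are uniform and $\chi$ is nontrivial. If $\sigma=-1$, there are $p(p^2-1)/2$ hyperbolic forms, each with $g(\phi)=\E\chi(x^T(C+C^T)x')=p^{-r}$. The other $p(p-1)^2/2$ forms are orthogonal sums of two nonzero forms on $\F_p$, so they have $|g(\phi)|\le p^{-r}$. In both cases $\sum'g(\phi)\ge(p-1)p^{-r}$.
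\end{proof}

\begin{proof}[Proof of Theorem \ref{thmtwo}]
Let $Y_n=|\ker\ol{M(n)}|$. The identity \eqref{eqvariance} holds for any random group. So each of (a) and (b) implies that, for every $T>0$,
\begin{equation}\label{eqtrunc}
\limsup_{n\to\infty}\E\min\{(Y_n-p-1)^2,T\}\le p^2-p.
\end{equation}
Fix $k$. By Theorem \ref{thmmain}, there are mixtures $Z_n$ of the models, with sizes tending to infinity, such that the distance between the laws of $\cok_k(Z_n)$ and $\cok_k(M(n))$ tends to $0$. Thus \eqref{eqtrunc} also holds for $Z_n$. By the first part of Lemma \ref{lemmoments}, $\E|\ker\ol Z_n|^3$ is bounded, so the truncation can be removed. The last part of the lemma then gives $\E p^{-r}\to0$. Hence all moments of $\cok(Z_n)$ tend to $1$, and $\cok(Z_n)$ approaches $\CL$. Since $k$ was arbitrary, so does $\cok(M(n))$.
\end{proof}

\subsection{Checking delocalization}
Fix a nontrivial character $\chi$ of $\F_p$. For a random $n\times n$ matrix $N$, put
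\[\Delta(N)=p^{-n}\sum_{x,y\in\F_p^n\setminus\{0\}}\big|\E\chi(y^T\ol Nx)\big|.\]

\begin{lemma}\label{lemcriterion}
Let $M=N+\sum_{e=1}^m\zeta_eu_ev_e^T$, where $m\to\infty$ and the $\zeta_e$ are $\varepsilon$-balanced and independent of each other and of $N$. Suppose that $(u_e)$ and $(v_e)$ are deterministic families, each linearly independent mod $p$, and that $\Delta(N)\to0$. Then $M$ can be written as a delocalized ensemble, which is symmetric if $N=N^T$ and $u_e=v_e$.
\end{lemma}
\begin{proof}
Write $\zeta_e=\zeta_e'+\xi_e(\zeta_e''-\zeta_e')$, with independent copies $\zeta_e',\zeta_e''$ and a fair coin $\xi_e$. With probability $1-o(1)$, at least $m'=\lfloor\varepsilon m/2\rfloor$ of the differences $\tau_e=\zeta_e''-\zeta_e'$ are units. Use the first $m'$ such indices as the coins in $(\star)$, and absorb the remaining terms in the matrix part. On the exceptional event, use coins with zero vectors.

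Condition on everything except the original $N$, including the indices $i,j$ in Definition \ref{defdeloc}. For any $w\in\F_p^n$, Fourier inversion gives
\[\sum_{x\ne0}\big|\P(\ol Mx=w)-p^{-n}\big|\le\Delta(N).\]
Since $1-1/p>1/2$, only $o(p^n)$ vectors $x$ have $\ol v_e^Tx\neq0$ for fewer than half of the $m'$ coins. A union bound gives Definition \ref{defdeloc}(i) with $\gamma=1/2$. Part (ii) follows because $\Delta(N^T)=\Delta(N)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corhash}]
In both cases $\Delta(N)=0$, so $N+D$ is delocalized. Part (b) follows from Theorem \ref{thmmain}. The $\F_p^j$-moment is the expected number of linearly independent $j$-tuples in the kernel mod $p$. In (a) this equals $\prod_{i=0}^{j-1}(1-p^{i-n})$ for $j=1,2$, so Theorem \ref{thmtwo} applies.
\end{proof}

\begin{remark}\label{rmksharp}
The matrix $X+X^T+C$ has $\Delta=0$, and adding an independent diagonal matrix does not change its law. So these models are themselves delocalized.

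For the other sign, let $O$ be Haar-random in $\mathrm O_n(\Z_p)$ and let $M=O-\diag(\pm1)$, with independent uniform signs as the coins. By Witt's theorem, $\P(\ol Ox=w)\le p^{2-n}$ for $x\ne0$ and large $n$. The union bound above then gives delocalization for every $\gamma<1-1/p$. The cokernel has the law of $\cok(O-I)$. By \cite{LY26}, this converges to the equal mixture of the limits for alternating matrices of even and odd size, for which $\E Y=p+1$.

The direct sum of two independent copies of $M$ satisfies (i) and (ii) of Definition \ref{defdeloc} for every $\gamma<\frac12(1-\frac1p)$. Its limit law has $\E Y=(p+1)^2$, whereas any limit of laws in $\cL_{h,k}$ has $\E Y\le p+1$. So Theorem \ref{thmmain} fails for every smaller constant.
\end{remark}

\section{Proof of Theorem \ref{thmgraph}}\label{secgraph}

\subsection{Overview}
Fix $\theta=\exp(-\varepsilon/p^2)$. Let $q\in\{1,2,3\}$ in case (T), let $q=1$ in case (E), and put $\omega=p^q$. A \emph{spin} is an element of $\Sigma=\F_p^q\times\F_p^q$, which carries the quadratic form $\mathfrak q(x,y)=x\cdot y$. Two spins \emph{clash} if $\mathfrak q$ is nonzero on their difference. A \emph{phase} is a coset of a $q$-dimensional subspace on which $\mathfrak q$ vanishes, and $\Pi$ denotes the set of phases. By Witt's theorem, every set of spins with no clashing pair lies in a phase.

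A \emph{configuration} $s$ assigns a spin to each vertex of $\Gamma$. Let $b(s)$ be the number of edges whose ends clash.

\begin{proposition}\label{propspin}
If $C_0$ is large enough, then $\sum_s\theta^{b(s)}\le(|\Pi|+o(1))\omega^n$.
\end{proposition}

There are $(|\Pi|-o(1))\omega^n$ configurations with all spins in a single phase, and they have $b(s)=0$. So the proposition says that all other configurations contribute $o(\omega^n)$. We first study one neighborhood. We then show that boundaries between phases are costly, provided that the location of the phases is roughly known. Finally we show that there are few rough descriptions.

\subsection{A single neighborhood}
A collection of spins \emph{has phase $P$} if $P$ is the only phase containing it. In that case, a subcollection has phase $P$ or has no phase. A collection with no phase either contains a clashing pair or lies in several phases. For $a\in\Sigma^j$, put
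\[z(a)=\sum_{t\in\Sigma}\theta^{\#\{i\,:\,a_i\text{ clashes with }t\}}.\]

\begin{lemma}\label{lemlocal}
There are $\kappa>0$ and $0<\lambda<1$, with $\lambda=0.48$ if $q=1$, such that for large $\ell$ and $\lambda\le j/\ell\le1/\lambda$,
\[\sum_{\substack{a\in\Sigma^j\\\text{with no phase}}}z(a)^\ell\le e^{-\kappa\ell}\omega^{j+\ell}\qquad\text{and}\qquad\sum_{\substack{a\in\Sigma^j\\\text{with phase }P}}z(a)^\ell\le(1+e^{-\kappa\ell})\omega^{j+\ell}\quad(P\in\Pi).\]
\end{lemma}
\begin{proof}
For a nonempty set $P\subseteq\Sigma$, let $P^*$ be the set of spins that clash with no element of $P$. Differences of elements of $P$ are orthogonal to differences of elements of $P^*$, so $|P||P^*|\le\omega^2$. If equality holds, then $P$ and $P^*$ are cosets of subspaces $W$ and $W^\perp$. Then $\mathfrak q$ vanishes on a coset of $W+W^\perp$, and hence on $W+W^\perp$ itself, because $p$ is odd. This forces $\dim W=q$, so $P$ is a phase. For a phase, $P\subseteq P^*$ and hence $P^*=P$.

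It follows that there is $\kappa_0>0$ such that, for $\lambda$ close to $1$ and every $P$ that is not a phase,
\begin{equation}\label{eqgap}
|P|^j(|P^*|+\kappa_0)^\ell\le e^{-\kappa_0\ell}\omega^{j+\ell}.
\end{equation}
If $q=1$, then spins clash exactly when they differ in both coordinates. So either $P^*$ is empty, or $|P|,|P^*|\le p$, or one of the two sets is a point and the other has at most $2p-1$ elements. As $2p-1<p^{1.48}$ for $p\ge3$, we may take $\lambda=0.48$ in \eqref{eqgap}.

Fix a small $\delta>0$, and sort the tuples $a$ by the set $P$ of spins that occur at least $\delta j$ times. Each $P$ arises from at most $|P|^je^{\delta'j}$ tuples, where $\delta'\to0$ as $\delta\to0$. They satisfy $z(a)\le|P^*|+\omega^2\theta^{\delta j}$. There are three cases.

If $P$ is not a phase, the contribution is exponentially smaller than $\omega^{j+\ell}$, by \eqref{eqgap}.

If $P$ is a phase and $a\notin P^j$, then some $a_i$ clashes with an element of $P$. So $z(a)\le\omega-(1-\theta)+\omega^2\theta^{\delta j}$, and for small $\delta$ the contribution is again exponentially smaller.

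If $P$ is a phase and $a\in P^j$, then $a$ has phase $P$. These tuples contribute at most $\omega^j(\omega+\omega^2\theta^{\delta j})^\ell$. The lemma follows.
\end{proof}

\subsection{Bounding the phase boundary}
Given $s$, let $\pi_s(v)$ be the phase of the spins on the neighbors of $v$. If they have no phase, call $v$ a \emph{defect} and let $\pi_s(v)$ be a fixed element of $\Pi$. For functions $\pi,g$ from the vertices to $\Pi$, let $\partial\pi$ be the set of edges on which $\pi$ is not constant, and let $\dist(\pi,g)$ be the number of vertices where $\pi\ne g$. A \emph{fractional matching} is a nonnegative measure $\mu$ on the edges with total weight at most $1$ at each vertex. Let $d$ be the minimum degree of $\Gamma$.

\begin{lemma}\label{lemfield}
There are $c_1,C_1>0$, depending only on $p$ and $\varepsilon$, with the following property for large $n$. If $C_1d^{-1}\log n\le\eta\le c_1$, then for every fractional matching $\mu$ and every $g$,
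\[\sum_s\theta^{b(s)}\exp\big(c_1\mu(\partial\pi_s)-\eta\dist(\pi_s,g)\big)\le(1+2/n)\,\omega^n.\]
\end{lemma}
\begin{proof}
Let $c_2=\min\{\kappa/2,(1-\theta)\omega^{-4}\}$, $c_1=c_2/840$ and $\ell=\lfloor d/3\rfloor$. Put each vertex in a set $U$ independently with probability $1/2$. Each vertex outside $U$ selects $\ell$ of its neighbors in $U$ at random, or all of them if there are fewer. For $v\in U$, let $N_v$ be the set of vertices that select $v$.

Condition on the event that each vertex outside $U$ selects exactly $\ell$ neighbors and that $\lambda\le|N_v|/\ell\le1/\lambda$ for all $v\in U$. The degrees lie in $[d,2d]$, and are all equal if $q>1$. So for large $C_1$ this event has probability $1-o(1)$, by Chernoff's inequality.

Independently, mark each edge $e$ with probability $\mu(e)/4$. Let $\mathcal M$ be the matching formed by the marked edges that meet no other marked edge. Then $\P(e\in\mathcal M)\ge\mu(e)/8$.

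Fix $s$, and let $t_0$ be its number of defects. Call the phase of $s|_{N_v}$, if there is one, the \emph{sampled phase} of $v\in U$. Define the following counts:
\begin{itemize}
\item $t_1$, the number of $v\in U$ with no sampled phase;
\item $t_2$, the number of edges of $\mathcal M$ inside $U$ whose ends have two different sampled phases;
\item $t_3$, the number of $v\in U$ having a sampled phase different from $g(v)$.
\end{itemize}
If $v$ is not a defect, its sampled phase can only be $\pi_s(v)$. So $t_3\le t_0+\dist(\pi_s,g)$.

A defect $v$ is counted by $t_1$ as soon as $v\in U$ and, if its neighbors include a clashing pair, one fixed such pair lies in $N_v$. This has probability at least $\frac18(\ell/2d)^2-o(1)$, so $\E t_1\ge t_0/400$. The edges of $\partial\pi_s$ that meet no defect have weight at least $\mu(\partial\pi_s)-t_0$. Each of them that lies in $\mathcal M$ and inside $U$ makes its own contribution to $t_1+t_2$. So $\E(t_1+t_2)\ge(\mu(\partial\pi_s)-t_0)/40$. Together these give $840\,\E(t_1+t_2)\ge\mu(\partial\pi_s)+t_0$. Since $\eta\le c_1$,
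\[\E\big[c_2(t_1+t_2)-\eta t_3\big]\ge c_1\mu(\partial\pi_s)-\eta\dist(\pi_s,g).\]
By Jensen's inequality, it is enough to bound $\sum_s\theta^{b(s)}e^{c_2(t_1+t_2)-\eta t_3}$ for each fixed $U$, $(N_v)$ and $\mathcal M$.

The counts $t_1,t_2,t_3$ depend only on the spins outside $U$. Fix those spins. In $b(s)$, keep only the edges from $v$ to $N_v$ and the edges counted by $t_2$, and sum over the spins in $U$. Two different phases contain a clashing pair, and each spin in the sampled phase of $v$ contributes $1$ to $z(s|_{N_v})\le\omega^2$. So the sum is at most
\[\big(1-(1-\theta)\omega^{-4}\big)^{t_2}\prod_{v\in U}z(s|_{N_v}).\]
The first factor absorbs $e^{c_2t_2}$. Let $f_v(a)$ equal $e^{c_2}z(a)$, $z(a)$ or $e^{-\eta}z(a)$, according as $a$ has no phase, has phase $g(v)$, or has another phase.

Each vertex outside $U$ belongs to exactly $\ell$ of the sets $N_v$. In this situation Finner's inequality \cite{Fi92} states that
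\[\sum_{s|_{U^c}}\prod_{v\in U}f_v(s|_{N_v})\le\prod_{v\in U}\Big(\sum_{a\in\Sigma^{N_v}}f_v(a)^\ell\Big)^{1/\ell}.\]
By Lemma \ref{lemlocal}, for large $C_1$ each inner sum is at most
\[\big(1+e^{-\kappa\ell}+e^{-\kappa\ell/2}+2|\Pi|e^{-\eta\ell}\big)\omega^{|N_v|+\ell}\le(1+n^{-2})\,\omega^{|N_v|+\ell}.\]
The lemma follows because $\sum_{v\in U}(|N_v|+\ell)=\ell n$.
\end{proof}

\subsection{Putting it all together}

\begin{proof}[Proof of Proposition \ref{propspin}]
\textbf{Case (E).} Give each edge weight $\mu(e)=1/(2d)$, and put $\eta=c_1C_0\log n/(4d)$. Since $d\ge C_0\log n$, Lemma \ref{lemfield} applies for large $C_0$. Given $s$, let $g$ be the constant function equal to a most frequent value of $\pi_s$. All other level sets of $\pi_s$ have at most $n/2$ vertices, so $|\partial\pi_s|\ge\frac12C_0\dist(\pi_s,g)\log n$. Hence the exponent in Lemma \ref{lemfield} is nonnegative for this $g$. Summing the lemma over the $|\Pi|$ constant functions proves the proposition.

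\textbf{Case (T).} Choose a vertex and call it a \emph{center}. As long as some vertex is at distance exactly $3$ from the set of centers, make it a center, and join it by a path of length $3$ to an earlier center, its \emph{parent}. The centers have disjoint neighborhoods, so there are at most $n/d$ of them. Since $\Gamma$ is connected, at the end each vertex $v$ can be joined to a nearest center $o(v)$ by a path of length at most $2$. Let $\nu$ be the measure on edges obtained by giving weight $d$ to each edge of each path of the first kind, and weight $1$ to each edge of each path of the second kind. Its total mass is at most $5n$.

Let $\mathcal G$ be the set of functions $g$ with $g=g\circ o$. For $g\in\mathcal G$, let $J(g)$ be the number of centers at which $g$ differs from its value at the parent. Every $\pi$ satisfies
\[dJ(\pi\circ o)+\dist(\pi,\pi\circ o)\le\nu(\partial\pi).\]
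Now move the whole construction by a uniformly random automorphism of $\Gamma$. By transitivity, $\mu=\E\nu/10$ has the same total weight at every vertex, so it is a fractional matching. Put $\eta=c_1/10$. For every $s$, Jensen's inequality gives
\[1\le\E\exp\big(c_1\mu(\partial\pi_s)-\eta\nu(\partial\pi_s)\big)\le\E\sum_{g\in\mathcal G}e^{-\eta dJ(g)}\exp\big(c_1\mu(\partial\pi_s)-\eta\dist(\pi_s,g)\big).\]
Multiply by $\theta^{b(s)}$, sum over $s$, and apply Lemma \ref{lemfield} to each $g$. The proposition follows because, for large $C_0$,
\[\sum_{g\in\mathcal G}e^{-\eta dJ(g)}\le|\Pi|\big(1+|\Pi|e^{-\eta d}\big)^n=|\Pi|+o(1).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmgraph}]
Vectors $x_1,\dots,x_q,y_1,\dots,y_q\in\F_p^{n-1}$ are the same as a configuration $s$ with spin $0$ at the root, and
\[\sum_iy_i^T\ol Lx_i=\sum_{e=\{v,w\}}\ol\zeta_e\,\mathfrak q(s_v-s_w).\]
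By \eqref{eqwood}, $|\E\chi(\sum_iy_i^T\ol Lx_i)|\le\theta^{b(s)}$.

For $q=1$, the phases through $0$ are $\{x=0\}$ and $\{y=0\}$. So Proposition \ref{propspin} gives $\Delta_n:=p^{1-n}\sum_{x,y\ne0}\theta^{b(s)}\to0$. Choose $m<n$ tending to infinity so slowly that $\theta^{-m}\Delta_n\to0$. Take $m$ edges of a spanning tree; their vectors $b_e$ are linearly independent mod $p$. Let $N$ be $L+A$ with the terms of these edges removed. Then $\Delta(N)\le\theta^{-m}\Delta_n$, so $L+A$ is delocalized by Lemma \ref{lemcriterion}. Part (a) follows from Theorem \ref{thmmain}.

For (b), let $Y=|\ker(\ol L+\ol A)|$ and $r=\rank(\ol A-\ol A^T)$. For $q\le3$, Fourier inversion and Proposition \ref{propspin} give
\[\E Y^q=\sum_{P\in\Pi,\ 0\in P}\ \E_{s\in P^{n-1}}\,\chi\Big(\sum_iy_i^T\ol Ax_i\Big)+o(1).\]
Thus $\E Y\to2$ and $\E Y^3$ is bounded. For $q=2$, there are $p+3$ phases $W\times W^\perp$ with $W\le\F_p^2$, and each contributes $1$. The other phases through $0$ are the $p-1$ planes $y=t(x_2,-x_1)$ with $t\ne0$, and each contributes $\E\chi(tx_2^T(\ol A-\ol A^T)x_1)=p^{-r}$. Hence
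\[\E(Y-1)=1+o(1),\qquad\E(Y-1)(Y-p)=1+(p-1)p^{-r}+o(1).\]
If $r\to\infty$, then Theorem \ref{thmtwo} shows that $\cok(L+A)$ approaches $\CL$. Conversely, suppose it approaches $\CL$. The bound on $\E Y^3$ then gives $\E(Y-1)(Y-p)\to1$, so $r\to\infty$.
\end{proof}

\end{document}
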